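# Shoikhet's vanishing theorem beyond Lie algebras: the sharp extension, and a counterexample to the nonlinear conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shoikhet proved that Kontsevich's wheel integrals vanish. Equivalently, on the dual of a Lie algebra the Kontsevich product of central elements is their pointwise product. He conjectured the same for every Poisson structure. We extend his theorem to a class of nonlinear structures containing the duals of all Lie algebroids in linear trivialisations. For an arbitrary Poisson structure we prove the identity up to an explicit order in ħ, and we show that this order is optimal. In particular the conjecture is false: for the Jacobian bracket on ℝ³ with Casimir C = z + y² + x⁴, both C and C² are central and C ⋆ C² = C³ + ħ⁴/10. The conjecture also fails for brackets of degree two.

## 1. Introduction

Let $\alpha$ be a smooth Poisson structure on $\mathbb R^d$, with bracket $\{f,g\}=\alpha^{ij}\partial_if\,\partial_jg$ and algebra of Casimir functions $\mathrm{Cas}$. Let $\star$ be Kontsevich's product with the harmonic angle function [K], normalised by $f\star g=fg+\frac\hbar2\{f,g\}+O(\hbar^2)$. The tangent map of the formality morphism is a series of differential operators
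$$Q=1+\sum_{n\ge1}\hbar^nQ_n,\qquad \operatorname{ord}Q_n\le n.$$
It maps the algebra $\mathrm{Cas}[[\hbar]]$ isomorphically onto the centre of $\star$ [K, MT, CFT].

### Previous results

Shoikhet [S] proved, using [FS], that the weights $W_n$ of the wheels with inward spokes vanish. Thus for linear $\alpha$ one has $Q=1$, and
$$f\star g=fg\qquad\text{for all central } f,g. \tag{S}$$
He conjectured [S, §2.3.2] that (S) holds for every Poisson structure on a vector space.

Towards this conjecture, Löffler [L, §4.4.2] proved that a graph has weight zero if it has an interior vertex with two incoming edges and no outgoing edge. Hence $Q$ fixes polynomials of degree at most two. For the logarithmic propagator, which defines a different product, every graph with at least two vertices and an interior sink has weight zero [R, ARTW]. Other wheels were evaluated and compared in [VdB, W], and $\star$ was computed by machine through order $\hbar^6$ in [BPP]. To my knowledge, the conjecture itself has remained open.

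### New results

Give the coordinates $x^i$ weights $w_i\in[0,1]$. A function has *degree $\le r$* if it is a finite sum of terms $\varphi\cdot m$. Here $\varphi$ is a smooth function of the coordinates of weight $0$, and $m$ is a monomial of weight $\le r$ in the other coordinates. For $r<0$ this means that the function is zero.

For $0\le c\le1$, say that $\alpha$ has **type $c$** if, for some choice of linear coordinates and weights,
$$\{x^i,x^j\}\ \text{ has degree }\le w_i+w_j-c\qquad\text{for all } i,j .$$

Every smooth Poisson structure has type $0$, with all weights $0$. Every linear one has type $1$, with all weights $1$. So does every Poisson structure of the form
$$\{q^i,q^j\}=0,\qquad\{p_a,q^i\}=\rho_a^i(q),\qquad\{p_a,p_b\}=c_{ab}^e(q)\,p_e+s_{ab}(q) \tag{1}$$
with arbitrary smooth coefficients: take $w(q^i)=0$ and $w(p_a)=1$. These are the duals of trivialised Lie algebroids, possibly twisted by a 2-cocycle.

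For $c<1$, let $N(c)$ be the least even integer $n\ge4$ with $n(1-c)\ge1$. Put $N(1)=\infty$.

**Theorem A (extension).** Let $\alpha$ be any Poisson structure on $\mathbb R^d$.

1. For every $n\ge1$, the operator $Q_n$ agrees on $\mathrm{Cas}$ with a differential operator of order at most $n-1$.
2. If $\alpha$ has type $c$, then $Q\equiv1 \pmod{\hbar^{N(c)}}$ on $\mathrm{Cas}$, and
$$f\star g\equiv fg\pmod{\hbar^{N(c)}}\qquad\text{for all central } f,g .$$

In particular, for every structure of type $1$, including all structures (1), the centre is $\mathrm{Cas}[[\hbar]]$ and (S) holds exactly.

Write $B_n(t)$ for the Bernoulli polynomials and $B_n=B_n(0)$.

**Theorem B (optimality; the conjecture is false).**

1. On $\mathbb R^3$ let $\{x,y\}=1$, $\{z,x\}=2y$, $\{z,y\}=-4x^3$, and $C=z+y^2+x^4$. Then $C$ and $C^2$ are central, and
$$C\star C^2=C^3+\frac{\hbar^4}{10}.$$
2. For every even $n\ge4$ there is a polynomial Poisson structure of type $1-\frac1n$ on $\mathbb R^{n+1}$, with a Casimir $C$, such that $C$ and $C^{n-2}$ are central and
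$$C\star C^{n-2}=C^{n-1}-\frac{B_n}{n}\,\hbar^n .$$
3. There is a Poisson structure on $\mathbb R^7$ with coefficients of degree at most two, and there are central polynomials $E,F$, such that $E\star F=EF+\hbar^4/720$.

Consequently $N(c)$ is optimal for every $c<1$, and the order $n-1$ in Theorem A(1) is optimal for every even $n\ge4$.

Both theorems come from an exact formula. Let $V$ be a symplectic vector space with constant Poisson structure $\alpha_V$, and let $H\in C^\infty(V)$. Let $\alpha_H$ be the Poisson structure on $V\times\mathbb R_z$ which extends the bracket of $V$ and has $z+H$ as a Casimir. Thus $\{z,f\}=\{f,H\}$ for $f\in C^\infty(V)$.

For a quadratic form $h$ on $V$, put $X=\{\,\cdot\,,h\}$. This is a linear vector field, and it acts on linear forms $\ell\in V^*$. Define second-order operators $\Delta_k$ with constant coefficients, and a series $L_t$ depending on a parameter $\lambda$, by
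$$\Delta_ke^\ell=\tfrac12\{\ell,X^{k-1}\ell\}\,e^\ell,\qquad L_t=\sum_{k=2,4,6,\dots}\hbar^k\lambda^{k-1}\frac{B_k(t)}{k!}\,\Delta_k .$$

**Theorem C (exact first variation).** For every quadratic form $h$ and every $g\in C^\infty(V)$, the map $Q$ of the structure $\alpha_{h+\epsilon g}$ satisfies
$$Q\big(e^{\lambda(z+h+\epsilon g)}\big)=e^{\lambda(z+h)}\Big(1+\epsilon\lambda\int_0^1e^{L_t}g\;dt\Big)+O(\epsilon^2).$$

The case of quadratic $g$ gives Shoikhet's theorem, because $\int_0^1B_k(t)\,dt=0$. Quartic $g$ give counterexamples, because $\int_0^1B_k(t)B_l(t)\,dt\neq0$ for even $k,l\ge 2$.

## 2. Conventions and quoted results

Let $\mathbb H$ be the upper half-plane. For $a\in\mathbb H$ and $a'\in\mathbb H\cup\mathbb R$, Kontsevich's edge form is
$$\omega(a,a')=\frac1{2\pi}\,d\arg\big((a-a')(a-\bar a')\big).$$
Put $\theta(a)=\omega(a,0)=\frac1\pi\,d\arg a$.

Fix distinct marked points $p_1,\dots,p_r\in\mathbb H\cup\mathbb R$ and functions $f_1,\dots,f_r$. A *graph of order $n$* has the marked points and $n$ numbered internal vertices. Each internal vertex emits an ordered pair of edges to other vertices. Marked points emit no edges.

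The weight $W_\Gamma$ is the integral, over the positions in $\mathbb H^n$ of the internal vertices, of the product of the edge forms, taken in these ordered pairs. To define the function $D_\Gamma$, label the edges by coordinate indices. Place $\alpha^{ij}$ at an internal vertex with outgoing labels $(i,j)$, and place $f_s$ at $p_s$. Let an edge labelled $i$ act by $\partial_i$ on its target. Multiply the results and sum over the labels. Put
$$\langle f_1(p_1)\cdots f_r(p_r)\rangle=\sum_{n\ge0}\frac{\hbar^n}{2^n\,n!}\sum_{\Gamma\text{ of order }n}W_\Gamma D_\Gamma .$$
Then $f\star g=\langle f(0)\,g(1)\rangle$ and $Qf=\langle f(\mathrm i)\rangle$. We also use
$$\langle g,F\rangle_t=\langle g(e^{\mathrm i\pi t})\,F(0)\rangle,\qquad 0<t<1 .$$

The edge forms extend smoothly to compactified configuration spaces [K, §§5–6]. So these integrals converge absolutely and Fubini's theorem applies. Three properties are immediate from the definitions:

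- the constructions commute with affine changes of coordinates;
- a graph with two edges having the same source and target has weight zero;
- weights are multiplicative for graphs that meet only at marked points.

The inward wheel has weight
$$W_n=\int_{\mathbb H^n}\prod_{k\in\mathbb Z/n}\omega(a_k,\mathrm i)\wedge\omega(a_k,a_{k+1}),\qquad n\ge2 .$$
The reflection $a\mapsto-\bar a$ fixes $\mathrm i$, negates every edge form, and reverses the orientation of $\mathbb H$. Hence
$$Q_n=0\quad\text{and}\quad W_n=0\qquad\text{for odd } n. \tag{2}$$

We use two published results.

**(K1)** *The map $Q$ is an algebra isomorphism from $\mathrm{Cas}[[\hbar]]$ onto the centre of $\star$.* See [K, §8], [MT, Théorème 1.2], or [CFT, Theorem 5.1 and the sentence after it].

**(K2)** *Let $\xi$ be a vector field, and let $A_\xi=\xi+O(\hbar)$ be its image under the tangent map of the formality morphism at $\hbar\alpha$. Let $f\in\mathrm{Cas}$, and let $\alpha_\epsilon,f_\epsilon$ be the pull-backs of $\alpha,f$ by the flow of $\xi$. Then*
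$$\frac d{d\epsilon}\Big|_{0}Q_{\alpha_\epsilon}(f_\epsilon)=A_\xi(Q_\alpha f).$$
This is the $L_\infty$ relation for the arguments $(\xi,f,\alpha,\dots,\alpha)$. It is [M, Theorem III.3(3)] in the case where the Hamiltonian vector field of $f$ vanishes.

**Lemma 1.** Suppose that the coefficients of $\alpha$ and a function $g$ do not depend on the coordinate $z$. Let $\alpha_\epsilon,f_\epsilon$ be the pull-backs of $\alpha$ and $f\in\mathrm{Cas}$ under $z\mapsto z+\epsilon g$. Then
$$\frac d{d\epsilon}\Big|_0Q_{\alpha_\epsilon}(f_\epsilon)=\int_0^1\langle g,\partial_zQ_\alpha f\rangle_t\,dt .$$

*Proof.* Apply (K2) to $\xi=g\,\partial_z$. The graphs defining $A_\xi F$ have one boundary vertex carrying $F$, one interior vertex carrying $\xi$ and emitting one edge, and further interior vertices carrying $\alpha$. Use translations and dilations to put $F$ at $0$ and $\xi$ at $e^{\mathrm i\pi t}$. Only $F$ depends on $z$, so the edge from $\xi$ must end at $0$. Its form is $dt$. Hence $A_\xi F=\int_0^1\langle g,\partial_zF\rangle_t\,dt$. ∎

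## 3. The integrals

Fix $p=e^{\mathrm i\pi t}$. We regard a function on $(0,1)$ as a function on $\mathbb H$ through $a\mapsto\frac1\pi\arg a$. Put
$$b_k=(-1)^kB_k(\cdot)/k! .$$
These polynomials are characterised by $b_0=1$ and, for $k\ge1$, by $b_k'=-b_{k-1}$ and $\int_0^1b_k=0$. The following recursion goes back to Kathotia [Ka].

**Lemma 2.** $\displaystyle\int_{a\in\mathbb H}b_k(a)\,\theta(a)\wedge\omega(a,a')=b_{k+1}(a')$.

*Proof.* Write $a=e^{s+\mathrm i\pi r}$ and $\arg a'=\pi r'$. The form $ds\wedge dr$ is positively oriented, and $\theta=dr$. As $s$ runs over $\mathbb R$, the function $\frac1{2\pi}\arg((a-a')(a-\bar a'))$ changes by $r$ if $r<r'$, and by $r-1$ if $r>r'$. So the integral equals
$$\int_{r'}^1b_k(r)\,dr-\int_0^1r\,b_k(r)\,dr .$$
As a function of $r'$, this has derivative $-b_k$ and mean zero. ∎

Define finite signed measures $\mu_k$ on $\mathbb H$ by $\mu_0=\delta_p$ and
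$$\int F\,d\mu_k=\int_{\mathbb H^k}F(a_k)\prod_{j=1}^k\theta(a_j)\wedge\omega(a_j,a_{j-1}),\qquad a_0=p .$$
Also put $\beta(a,a')=\int_{v\in\mathbb H}\omega(v,a)\wedge\omega(v,a')$. Lemma 2, applied successively to $a_k,\dots,a_1$, gives
$$\int b_j\,d\mu_k=b_{j+k}(t),\qquad\qquad\beta(0,a)=b_1(a). \tag{3}$$

Next we use the inversion $\sigma(a)=1/\bar a$, which exchanges $0$ and $\infty$. The idea of moving the point at infinity comes from [FS]. The map $\sigma$ fixes $p$, preserves $\theta$, and reverses orientation. Since
$$(\sigma a-\sigma a')(\sigma a-\overline{\sigma a'})=\frac{\overline{(a-a')(a-\bar a')}}{\bar a^{2}\,|a'|^2},$$
we have
$$\sigma^*\omega(a,a')=\theta(a)-\omega(a,a'). \tag{4}$$

**Lemma 3.**

(a) For $i,j\ge0$,
$$\iint\beta(a,a')\,d\mu_i(a)\,d\mu_j(a')=\tfrac12\big(b_ib_{j+1}-b_{i+1}b_j\big)(t).$$

(b) For $n\ge2$, the form $\prod_{k\in\mathbb Z/n}\theta(a_k)\wedge\omega(a_k,a_{k+1})$ on $\mathbb H^n$ is zero.

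(c) $\displaystyle J:=\int_{\mathbb H^2}\omega(a,p)\wedge\omega(a,a')\wedge\theta(a')\wedge\omega(a',a)=-\tfrac12b_2(t)$.

*Proof.* (a) By (4), $\sigma$ negates each factor $\theta(a_j)\wedge\omega(a_j,a_{j-1})$. It also reverses the orientation of each copy of $\mathbb H$. So every $\mu_k$ is $\sigma$-invariant. Substituting $v\mapsto\sigma v$ gives
$$\beta(\sigma a,\sigma a')=-\int_v\big(\theta(v)-\omega(v,a)\big)\wedge\big(\theta(v)-\omega(v,a')\big)=b_1(a')-b_1(a)-\beta(a,a').$$
Integrate this against $\mu_i\times\mu_j$ and use (3).

(b) The form has degree $2n$ and is pulled back from the quotient by dilations, which has dimension $2n-1$.

(c) Apply $\sigma$ to both variables. This preserves the orientation of $\mathbb H^2$, so
$$J=-\int\big(\theta(a)-\omega(a,p)\big)\wedge\big(\theta(a)-\omega(a,a')\big)\wedge\theta(a')\wedge\omega(a',a).$$
Expanding, and using (b) and (3), we get $J=-J-b_2(t)$. ∎

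## 4. Proof of Theorem C

In this section $\alpha=\alpha_h=\alpha_V+\partial_z\wedge X$ with $h$ quadratic, and $C=z+h$.

All points of $V\times\mathbb R$ are affinely equivalent for this structure. Given $(x_0,z_0)$, put $x'=x-x_0$ and $z'=z-z_0+dh_{x_0}(x')$. Then $C=C(x_0,z_0)+z'+h(x')$, so the bracket has the same form in the new coordinates. It therefore suffices to compute at the origin.

Split the internal vertices into two kinds. A **source** carries $\alpha_V$. A **link** carries $\partial_z\wedge X$, and it emits a $z$-edge and an $X$-edge. The two orderings of the edges of a link contribute equally, so we put the $z$-edge first and drop the factor $\frac12$ at that vertex. Since $\alpha_V$ is constant and $X$ is linear, a graph contributes at the origin only if it obeys the following rule.

> (∗) No edge enters a source. Exactly one edge enters each link, and it is not a $z$-edge.

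**Proposition 4.** For every $g\in C^\infty(V)$,
$$\langle g,e^{\lambda C}\rangle_t=e^{\lambda C}\,e^{L_t}g .$$

*Proof.* At each order in $\hbar$, both sides are differential operators in $g$. So we may take $g=e^\ell$ with $\ell\in V^*$ and evaluate at the origin.

*The graphs.* The $z$-edge of a link at $a$ must end at the marked point $0$, and it contributes $\lambda\,\theta(a)$. The $X$-edge of that link then cannot end at $0$. A derivative of $e^{\lambda h}$ at the origin is the sum, over all pairings of its indices, of the products of the factors $\lambda\,\partial_i\partial_jh$. We therefore sum over pairings of the edges from sources to $0$, and regard paired edges as joined.

After the marked points are removed, both the weight and the algebraic factor are multiplicative over connected components. By the exponential formula, the whole sum is the exponential of the sum of connected contributions.

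By (∗), the $X$-edges arrange the links into isolated cycles and into chains running from a source to $p$. The cycles vanish by Lemma 3(b). A source sends at most one edge to $0$. Two kinds of connected component remain:

- (I) one source, whose two edges lead to $p$ through chains of $i\ge0$ and $j\ge0$ links;
- (II) two sources, with one edge each to $0$, these two edges being paired; their other edges lead to $p$ through chains of $i\ge0$ and $j\ge0$ links.

*Their values.* Put $U=\hbar\lambda X$ and write $b_k$ for $b_k(t)$. A chain of $i$ links replaces $\ell$ by $U^i\ell$, and the position of its first vertex is integrated against $\mu_i$. By Lemma 3(a), the components (I) contribute
$$\frac\hbar2\sum_{i,j\ge0}\tfrac12\,(b_ib_{j+1}-b_{i+1}b_j)\,\{U^i\ell,U^j\ell\}.$$

In (II), each source has two equal orderings of its edges, and exchanging the two sources gives a symmetry factor $\frac12$. By (3), the two halves have weights $b_{i+1}$ and $b_{j+1}$. So the components (II) contribute
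$$\frac{\hbar^2\lambda}2\sum_{i,j\ge0}b_{i+1}b_{j+1}\,\{\{h,U^i\ell\},U^j\ell\}=-\frac\hbar2\sum_{i,j\ge0}b_{i+1}b_{j+1}\,\{U^{i+1}\ell,U^j\ell\}.$$

*The sum.* Since $X$ preserves the bracket, $\{U^i\ell,U^j\ell\}=(-1)^j\{U^{i+j}\ell,\ell\}$. Put $b_\pm=\sum_kb_k(\pm u)^k$. The sum of the two contributions is $\frac\hbar2\{\Phi(U)\ell,\ell\}$, where
$$\Phi(u)=\frac{b_++b_--2b_+b_-}{2u}+\frac{(b_+-1)(b_--1)}u=\frac{2-b_+-b_-}{2u}=-\sum_{k=2,4,\dots}b_k\,u^{k-1}.$$
This sum equals $e^{-\ell}L_te^\ell$, and exponentiating proves the proposition. ∎

**Proposition 5.** One has $Q(e^{\lambda C})=e^{\lambda C}$, and $W_n=0$ for all $n\ge2$.

The second assertion is Shoikhet's theorem. We derive it from Proposition 4.

*Proof.* Compute $Q(e^{\lambda C})$ at the origin. Every $z$-edge ends at the marked point $\mathrm i$, so every $X$-edge ends at a link. By (∗), the $X$-edges then permute the links, and no other edge enters a link. A source would have to send both of its edges to $\mathrm i$, so there are no sources. Only unions of wheels remain. Hence, at the origin and therefore everywhere,
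$$Q(e^{\lambda C})=q(h)\,e^{\lambda C},\qquad q(h)=\exp\sum_{n\ge2}\frac{W_n}n\,(\hbar\lambda)^n\operatorname{tr}X^n .$$

The substitution $z\mapsto z+\epsilon g$ turns $\alpha_h$ into $\alpha_{h+\epsilon g}$. So Lemma 1 and Proposition 4 give
$$\frac d{d\epsilon}\Big|_0Q\big(e^{\lambda(z+h+\epsilon g)}\big)=\lambda\,q(h)\,e^{\lambda C}\int_0^1e^{L_t}g\,dt . \tag{5}$$

If $g$ is a quadratic form, then $e^{L_t}g=g+L_tg$, and $\int_0^1L_t\,dt=0$. In that case (5) says that $\frac d{d\epsilon}\big|_0\,q(h+\epsilon g)=0$. Thus $q$ is constant, and $q(h)=q(0)=1$.

For $h=xy$ on the standard plane, $\operatorname{tr}X^n=2$ for even $n$. So $W_n=0$ for even $n$. The odd case is (2). ∎

Theorem C follows from Proposition 5 and (5). ∎

## 5. Proof of Theorem A

**Part 1.** Let $f\in\mathrm{Cas}$, and consider a graph of nonzero weight in $Q_nf$. Each internal vertex sends at most one edge to the marked point. If some vertex sends none, the graph differentiates $f$ at most $n-1$ times.

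Otherwise every internal vertex sends exactly one edge to the marked point, and the remaining edges define a map $\phi:\{1,\dots,n\}\to\{1,\dots,n\}$. If $\phi$ were bijective, the graph would be a union of wheels, and its weight would vanish by Proposition 5. So $\phi$ is not surjective, and some internal vertex receives no edge.

The copy of $\alpha$ at that vertex is not differentiated. Hence every term of $D_\Gamma$ contains a factor $\alpha^{jk}\,\partial_j\partial_If$, summed over $j$, where $I$ is a list of $n-1$ indices. Applying $\partial_I$ to the identity $\alpha^{jk}\partial_jf=0$ gives
$$\alpha^{jk}\,\partial_j\partial_If=-\sum_{\emptyset\ne I'\subseteq I}\partial_{I'}\alpha^{jk}\;\partial_j\partial_{I\setminus I'}f .$$
The right side has at most $n-1$ derivatives on $f$. Therefore
$$Q_nf=\sum_{|I|\le n-1}\gamma^I\,\partial_If\qquad(f\in\mathrm{Cas}), \tag{6}$$
which proves part 1.

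The construction gives more. Each $\gamma^I$ is a linear combination of products of $n$ factors of the form $\partial_{I'}\alpha^{jk}$. In each product, the upper indices, counted with multiplicity, are exactly the derivative indices together with the indices in $I$.

**Part 2.** Degrees add under multiplication, and $\partial_i$ lowers degree by $w_i$. By the description of $\gamma^I$ just given, it has degree at most
$$\sum_{i\in I}w_i-nc\ \le\ n(1-c)-1 .$$
So by (6), $Q_n$ vanishes on $\mathrm{Cas}$ whenever $n(1-c)<1$.

In addition, $Q_n=0$ for odd $n$ by (2). Also $Q_2=0$, since the only graph of order two without double edges is the wheel. Together these facts give $Q\equiv1\pmod{\hbar^{N(c)}}$ on $\mathrm{Cas}$.

By (K1), central elements have the form $f=Qf_0$ and $g=Qg_0$ with $f_0,g_0\in\mathrm{Cas}[[\hbar]]$. Then
$$f\star g=Q(f_0g_0)\equiv f_0g_0\equiv fg\pmod{\hbar^{N(c)}} .$$
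For $c=1$ these congruences are equalities. ∎

The same count of degrees gives a bound that we need below:
$$\text{if }\alpha\text{ has type }c\text{ and }f\text{ has degree}\le r,\text{ then }Q_kf\text{ has degree}\le r-kc . \tag{7}$$

## 6. Proof of Theorem B

### A reduction

**Lemma 6.** Let $n\ge4$ be even. Let $h$ be a quadratic form and $g$ a quartic form on $V$. Suppose the coordinates of $V$ have weights in $(0,1]$ for which $\alpha_V$ has type $1-\frac1n$, and $h$ and $g$ have degree $\le1$. Suppose also that
$$\int_0^1e^{L_t}g\,dt=g+\kappa\,\hbar^n\lambda^{n-2}$$
for a constant $\kappa$. Put $C=z+h+g$. Then $\alpha_{h+g}$ has type $1-\frac1n$, the functions $C$ and $C^{n-2}$ are central, and
$$C\star C^{n-2}=Q(C^{n-1})=C^{n-1}+(n-1)!\,\kappa\,\hbar^n .$$

*Proof.* Give $z$ weight $1$. For every $\epsilon$, the structure $\alpha_{h+\epsilon g}$ has type $c=1-\frac1n$, and $N(c)=n$. Put $C_\epsilon=z+h+\epsilon g$.

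By Theorem A, $Q_k(C_\epsilon^r)=0$ for $0<k<n$. By (7), $Q_k(C_\epsilon^r)$ has degree at most $r-k(1-\frac1n)$. All weights are positive, so functions of degree $\le0$ are constant. It follows that
$$Q(C_\epsilon^r)=C_\epsilon^r\quad(r\le n-2),\qquad Q(C_\epsilon^{n-1})=C_\epsilon^{n-1}+P(\epsilon)\,\hbar^n,$$
where $P$ is a polynomial in $\epsilon$ alone.

Now use a second grading, in which the coordinates of $V$ have degree $1$, $z$ has degree $2$, and $\epsilon$ has degree $-2$. Then $C_\epsilon$ is homogeneous of degree $2$, and the bracket is homogeneous of degree $-2$. So $P$ is homogeneous of degree $2(n-1)-2n=-2$, which means that $P(\epsilon)=\epsilon P'(0)$.

The coefficient of $\epsilon\lambda^{n-1}$ in Theorem C gives $P'(0)=(n-1)!\,\kappa$. Set $\epsilon=1$ and apply (K1). ∎

### Part 1

Take $\{x,y\}=1$, $h=y^2$, $g=x^4$ and $n=4$, with weights $w(x)=\frac14$ and $w(y)=\frac12$. Then $\alpha_{h+g}$ is the stated bracket.

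Here $X=2y\,\partial_x$, so $\Delta_2=\partial_x^2$ and $\Delta_k=0$ for $k>2$. Thus
$$e^{L_t}x^4=x^4+12\hbar^2\lambda\,b_2(t)\,x^2+12\hbar^4\lambda^2\,b_2(t)^2 .$$
Since $b_2=\frac12(t^2-t+\frac16)$, we have $\int_0^1b_2=0$ and $\int_0^1b_2^2=\frac1{720}$. So $\kappa=\frac1{60}$, and Lemma 6 gives $C\star C^2=C^3+\hbar^4/10$.

### Part 2

For even $m\ge2$, let $V_m$ have coordinates $x_1,\dots,x_m$, with
$$\{x_j,x_k\}=(-1)^{j-1}\delta_{j+k,\,m+1},\qquad h_m=\frac12\sum_{k=2}^m(-1)^k\,x_k\,x_{m+2-k}.$$
Then $Xx_j=x_{j+1}$, where $x_{m+1}=0$. Hence $\{x_1,X^{k-1}x_1\}=\delta_{k,m}$.

Write $n=m+m'$ with $m,m'\ge2$ even. Take $V=V_m\times V_{m'}$, with coordinates $x_j$ and $y_j$, and put
$$h=h_m(x)+h_{m'}(y),\qquad g=x_1^2\,y_1^2,$$
$$w(x_j)=\frac{m'/2+j-1}n,\qquad w(y_j)=\frac{m/2+j-1}n .$$
The weights of two conjugate coordinates add up to $1-\frac1n$, and $h$ and $g$ have weight $1$. Moreover
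$$e^{L_t}g=\big(x_1^2+\hbar^m\lambda^{m-1}b_m(t)\big)\big(y_1^2+\hbar^{m'}\lambda^{m'-1}b_{m'}(t)\big).$$

The classical formula
$$\int_0^1B_m(t)\,B_{m'}(t)\,dt=(-1)^{m-1}\frac{m!\,m'!}{n!}\,B_n$$
gives $\kappa=-B_n/n!$. Lemma 6 now proves part 2.

### Optimality

Let $c<1$ and $n=N(c)$. Then $1-\frac1n\ge c$, so the example of part 2 has type $c$. Since $B_n\ne0$, it violates (S) at order $\hbar^{N(c)}$.

In the example of part 2, $Q_n(C^{n-1})$ is a nonzero constant. A differential operator of order at most $n-2$ sends $C^{n-1}$ to a function that vanishes on $\{C=0\}$. So the order $n-1$ in Theorem A(1) cannot be lowered.

### Part 3

First take $\alpha_h$ on $\mathbb R^3$ with $h=xy$:
$$\{x,y\}=1,\qquad\{z,x\}=x,\qquad\{z,y\}=-y,\qquad C=z+xy .$$
Here $X=x\partial_x-y\partial_y$. We claim that, at the origin,
$$\langle z,C\rangle_t=\hbar^2\,b_2(t). \tag{8}$$

We use rule (∗). Exactly one edge enters $p$, and it is the $z$-edge of a link $a$.

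In $\langle z,z\rangle_t$ there is exactly one more link $a'$, whose $z$-edge ends at $0$. The two $X$-edges join $a$ and $a'$ in both directions, and there are no sources. By Lemma 3(c), the contribution is
$$\hbar^2J\operatorname{tr}X^2=-\hbar^2b_2(t).$$

In $\langle z,h\rangle_t$ there is no other link. The $X$-edge of $a$ ends at $0$, and there is exactly one source, with edges to $0$ and to $a$. The algebraic factor is
$$\sum_j\{\partial_jh,X^j\}=\{y,x\}+\{x,-y\}=-2 .$$
By (3), the weight is $\int b_1(a)\,\omega(a,p)\wedge\theta(a)=-b_2(t)$. The contribution is therefore $2\hbar^2b_2(t)$. Adding the two contributions proves (8).

Now take the product of two copies of this structure, with coordinates $(x,y,z)$ and $(x',y',z')$. Adjoin a central coordinate $u$, and pull back by $u\mapsto u+\epsilon zz'$. The only new nonzero brackets are
$$\{u,x\}=-\epsilon xz',\qquad\{u,y\}=\epsilon yz',\qquad\{u,x'\}=-\epsilon x'z,\qquad\{u,y'\}=\epsilon y'z .$$
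The functions $E_\epsilon=u+\epsilon zz'$ and $F=(z+xy)(z'+x'y')$ are Casimirs.

Give $x,y,x',y'$ weight $\frac14$, give $z,z'$ weight $\frac12$, and give $u$ weight $1$. The structure has type $\frac12$, and $E_\epsilon$ and $F$ have degree $\le 1$. By Theorem A and (7),
$$QE_\epsilon=E_\epsilon,\qquad QF=F,\qquad Q(E_\epsilon F)=E_\epsilon F+P(\epsilon)\,\hbar^4,$$
where $P$ is a polynomial in $\epsilon$.

Grade $u$ and $\epsilon$ by $1$ and all other coordinates by $0$. The bracket is then homogeneous of degree $0$, and $E_\epsilon F$ is homogeneous of degree $1$. So $P(\epsilon)=\epsilon P'(0)$, and in particular $Q(uF)=uF$ at $\epsilon=0$.

Apply Lemma 1 to the coordinate $u$, with $g=zz'$ and $f=uF$. For the product structure, every graph splits into two graphs that meet only at the marked points. Evaluating at the origin and using (8), we get
$$P'(0)\,\hbar^4=\int_0^1\langle zz',F\rangle_t\,dt=\int_0^1\langle z,C\rangle_t^{\,2}\,dt=\frac{\hbar^4}{720}.$$
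Set $\epsilon=1$ and $E=E_1$. By (K1), $E$ and $F$ are central and $E\star F=EF+\hbar^4/720$. This completes the proof of Theorem B. ∎

### Minimality of the examples

Degree two is the least possible polynomial degree of a counterexample, because affine Poisson structures have type $1$.

Dimension three is also the least possible. Let $d\le2$, $f\in\mathrm{Cas}$ and $n\ge1$. On the open set where $\alpha\ne0$, the function $f$ is locally constant, so $Q_nf=0$ there because $Q(1)=1$. On the interior of the zero set of $\alpha$, the operator $Q_n$ vanishes. The union of these two sets is dense. Hence $Qf=f$, and (S) holds.

## References

[ARTW] A. Alekseev, C. A. Rossi, C. Torossian, T. Willwacher, *Logarithms and deformation quantization*, arXiv:1401.3200.

[BPP] P. Banks, E. Panzer, B. Pym, *Multiple zeta values in deformation quantization*, arXiv:1812.11649.

[CFT] A. S. Cattaneo, G. Felder, L. Tomassini, *From local to global deformation quantization of Poisson manifolds*, Duke Math. J. 115 (2002); arXiv:math/0012228.

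[FS] G. Felder, B. Shoikhet, *Deformation quantization with traces*, Lett. Math. Phys. 53 (2000).

[K] M. Kontsevich, *Deformation quantization of Poisson manifolds*, Lett. Math. Phys. 66 (2003), 157–216.

[Ka] V. Kathotia, *Kontsevich's universal formula for deformation quantization and the Campbell–Baker–Hausdorff formula, I*, arXiv:math/9811174.

[L] J. Löffler, *Singular propagators in deformation quantization and Shoikhet–Tsygan formality*, arXiv:1501.01156.

[M] D. Manchon, *Poisson bracket, deformed bracket and gauge group actions in Kontsevich deformation quantization*, Lett. Math. Phys. 52 (2000); arXiv:math/0003004.

[MT] D. Manchon, C. Torossian, *Cohomologie tangente et cup-produit pour la quantification de Kontsevich*, Ann. Math. Blaise Pascal 10 (2003); arXiv:math/0106205.

[R] C. A. Rossi, *The explicit equivalence between the standard and the logarithmic star product for Lie algebras*, arXiv:1205.5512.

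[S] B. Shoikhet, *Vanishing of the Kontsevich integrals of the wheels*, arXiv:math/0007080.

[VdB] M. Van den Bergh, *The Kontsevich weight of a wheel with spokes pointing outward*, Algebr. Represent. Theory 12 (2009), 443–479.

[W] T. Willwacher, *Characteristic classes in deformation quantization*, arXiv:1208.4249.
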